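\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\sH}{\mathrm{H}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\gquot}{/\!\!/}

\title[Periods of cubic fourfolds]{The image of the period map for cubic fourfolds via connectedness}
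\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Laza and Looijenga that determines the periods of smooth cubic fourfolds and of cubic fourfolds with simple singularities. The periods of the singular cubics are read off from K3 surfaces of degree six. The rest follows because the moduli space of smooth cubics is affine, so that its complement is connected. The proof neither classifies semistable cubics nor studies degenerations to non-simple singularities.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

The primitive cohomology of a smooth cubic fourfold resembles that of a polarized K3 surface, and the two period maps share their main properties. Voisin \cite{voisin} proved that the moduli space $\calM_0$ of smooth cubic fourfolds embeds as an open subset of a $20$-dimensional arithmetic quotient $\calD/\Gamma$. Hassett conjectured that exactly two divisors are left out, and this was proved independently by Laza \cite{laza} and Looijenga \cite{looijengacubic}. Our purpose is to deduce their theorem directly from Voisin's theorem and the classical theory of K3 surfaces.

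\smallskip

Let $\bP^{55}$ be the space of cubics in $\bP^5$, with its action of $G=\SL(6)$. Let $\calU_0\subset\calU\subset\bP^{55}$ be the open sets of smooth cubics and of cubics with at worst simple (A-D-E) singularities. The two hyperplane arrangements $\calH_\Delta$ and $\calH_\infty$ in $\calD$ are recalled in \S\ref{sectperiod}.

\begin{theorem}[Laza, Looijenga]\label{mainthm1}
The period map extends from $\calU_0$ to a $G$-invariant morphism $\calP:\calU\to\calD/\Gamma$, and
$$\calP(\calU_0)=\bigl(\calD\setminus(\calH_\infty\cup\calH_\Delta)\bigr)/\Gamma,\qquad
\calP(\calU)=(\calD\setminus\calH_\infty)/\Gamma .$$
The induced morphism on the moduli space $\calM=\calU/G$ is an isomorphism onto $(\calD\setminus\calH_\infty)/\Gamma$.
\end{theorem}

The geometric quotient $\calM$ exists because the points of $\calU$ are stable \cite[Thm.~1.1]{gitcubic}. We use this fact only in the last sentence of the theorem, which presupposes it. As in \cite{laza,looijengacubic}, the comparison of compactifications is a formal consequence.

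\begin{theorem}[Laza, Looijenga]\label{mainthm2}
The period map identifies the GIT quotient $\overline{\calM}=\bP^{55}\gquot G$ with Looijenga's compactification of $(\calD\setminus\calH_\infty)/\Gamma$, that is, with the $\Proj$ of the graded ring of modular forms on $\calD\setminus\calH_\infty$.
\end{theorem}

Both original proofs study the periods of a family of cubics that leaves $\calM$, and both start from the classification of semistable cubic fourfolds (see \cite{gitcubic}). Laza, following the method of Shah \cite{shah}, computes the mixed Hodge structures of the boundary fourfolds and treats the worst of them by Kirwan blow-ups and semistable reduction. Looijenga uses the boundary pairs of \cite{looijengaswierstra} together with his compactification theory \cite{looijengacompact}, and he reproves Voisin's theorem along the way. There is also an argument of Bayer and Mongardi \cite[App.~B]{debarre}, based on hyperk\"ahler manifolds and Bridgeland stability. It shows that the image contains the complement of three divisors, and leaves aside the divisor of discriminant $8$.

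\smallskip

We do not examine the boundary of $\calM$ at all. Put $Y=(\calD\setminus\calH_\infty)/\Gamma$, and let $C\subset Y$ be the divisor defined by $\calH_\Delta$. In section \ref{sectsingular} we project a singular cubic from a singular point and obtain a K3 surface of degree six. The Torelli and surjectivity theorems for these surfaces show that $\calP$ is open and that $\calP(\calU\setminus\calU_0)=C$. In section \ref{sectcompact} three explicit series give a compactification of $Y$ whose boundary has dimension at most $4$. It follows that the complement of any non-empty affine open subset of $Y$ is connected. Now $\calM_0$ is such a subset, and its complement is the disjoint union of the closed sets $C$ and $Y\setminus\calP(\calU)$. So the second set is empty. The details of this last step are in section \ref{sectproofs}.

\smallskip

We quote two facts about the periods of cubic fourfolds: Voisin's theorem, and the limit period of a general cubic with one node. Several of the steps that we prove are also known. The extension of $\calP$ to $\calU$ appears in both original proofs. The comparison of singularities under projection goes back to Wall \cite{wall} and O'Grady \cite{ogrady}, and is used in \cite{laza}. That $Y$ has a compactification with small boundary, obtained from series with poles along the arrangement, is Looijenga's idea \cite{looijengacompact}; section \ref{sectcompact} is an elementary and much weaker version of his construction. What appears to be new is the use of connectedness to reduce the whole theorem to the discriminant divisor.

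\subsection*{Notations and Conventions}
We work over $\bC$ and keep the notation of \cite{laza} where possible. The \emph{double suspension} of a hypersurface germ $g=0$ is the germ $g+u^2+v^2=0$, or equivalently $g+uv=0$, where $u,v$ are new variables. It is smooth, respectively simple, exactly when the original germ is. A simple singularity is isolated, its Hessian has corank at most $2$, and it deforms only to simple singularities \cite{AGV}. In dimension two the simple singularities are the du Val, or canonical, singularities.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminary results}

This section fixes the notation and states the results on which the proof rests.

\subsection{The period map for cubic fourfolds}\label{sectperiod}
We refer to \cite[\S\S2--3]{hassett} for the following. The primitive cohomology of a smooth cubic fourfold is isometric to the even lattice
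$$\Lambda_0=A_2\oplus E_8^{\oplus2}\oplus U^{\oplus2}$$
of signature $(20,2)$, and $\Lambda_0^*/\Lambda_0\cong\bZ/3$. The period domain $\calD$ is a connected component of
$$\{[\omega]\in\bP(\Lambda_0\otimes\bC)\mid \omega^2=0,\ \omega\cdot\bar\omega<0\}.$$
It is biholomorphic to a bounded convex domain in $\bC^{20}$. For $[\omega]\in\calD$, the real vectors orthogonal to $\omega$ form a positive definite subspace. The group $\Gamma$ consists of the isometries of $\Lambda_0$ that preserve $\calD$ and act trivially on $\Lambda_0^*/\Lambda_0$.

The arrangement $\calH_\Delta\subset\calD$ is the union of the hyperplanes $r^\perp$ with $r\in\Lambda_0$ and $r^2=2$. The arrangement $\calH_\infty$ is the union of the hyperplanes $v^\perp$ with $v\in\Lambda_0^*$ and $v^2=2/3$. These are the hyperplanes of determinant $6$ and $2$ of \cite{laza}, where the vectors $3v$ are called long roots. In each arrangement the hyperplanes form a single $\Gamma$-orbit. Their images $\calC_\Delta$ and $\calC_\infty$ are distinct irreducible hypersurfaces in the normal quasi-projective variety $\calD/\Gamma$. As above,
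$$Y=(\calD/\Gamma)\setminus\calC_\infty,\qquad C=\calC_\Delta\cap Y .$$

The complement of $\calU_0$ in $\bP^{55}$ is the discriminant, an irreducible hypersurface. So $\calU_0$ is affine, and it has an affine geometric quotient $\calM_0=\calU_0/G$ \cite[Prop.~4.2]{GIT}.

\begin{theorem}[{Voisin \cite{voisin}; see also \cite[\S2.2]{hassett}}]\label{torelli}
The period map $\calM_0\to\calD/\Gamma$ is an open immersion of algebraic varieties.
\end{theorem}

Let $\calD^\bullet\subset\Lambda_0\otimes\bC$ be the set of non-zero vectors lying over $\calD$. A \emph{modular form of weight $m$} is a $\Gamma$-invariant holomorphic function on $\calD^\bullet$ that is homogeneous of degree $-m$. Modular forms on $\calD\setminus\calH_\infty$ are defined in the same way. By Baily--Borel \cite{bb} and Koecher's principle, the $\Proj$ of the ring of modular forms on $\calD$ is a projective compactification $(\calD/\Gamma)^*$ of $\calD/\Gamma$, with boundary of dimension $1$. The forms of any sufficiently divisible weight embed it in a projective space.

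\subsection{K3 surfaces of degree six}\label{sectk3}
Fix a basis $r,r'$ of the summand $A_2$ with $r^2=r'^2=2$ and $r\cdot r'=-1$. Put $d=r+2r'$, so that $d\cdot r=0$, $d\cdot r'=3$ and $d^2=6$. The orthogonal complement of $r$ in $\Lambda_0$ is
$$N=\bZ d\oplus E_8^{\oplus2}\oplus U^{\oplus2}.$$
With the sign of its form reversed, $N$ is the primitive lattice of a K3 surface of degree six. Let $\calD_N=\calD\cap r^\perp$, and let $\Gamma_N$ be the group of isometries of $N$ that preserve $\calD_N$ and act trivially on $N^*/N$. Such an isometry extends to an element of $\Gamma$ fixing $r$. We obtain a holomorphic map
$$j:\calF=\calD_N/\Gamma_N\longrightarrow\calD/\Gamma$$
with image $\calC_\Delta$ and with countable fibers.

\begin{theorem}\label{k3}
Consider pairs $(S,H)$, where $S$ is a K3 surface and $H$ is a nef class with $H^2=6$.
\begin{itemize}
\item[i)] The Hodge structure on $H^\perp\subset\sH^2(S,\bZ)$ defines a bijection from the set of isomorphism classes of such pairs onto $\calF$.
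\item[ii)] The pair $(S,H)$ is the minimal resolution of a $(2,3)$ complete intersection in $\bP^4$ with at worst du Val singularities, with its hyperplane class, if and only if there is no $E\in\Pic(S)$ with $E^2=0$ and $E\cdot H\in\{1,2\}$. The complete intersection is then the image of $S$ under $|H|$.
\item[iii)] In a family of such complete intersections, the period point in $\calF$ varies holomorphically.
\end{itemize}
\end{theorem}

Part i) combines the Torelli and surjectivity theorems, and iii) follows from simultaneous resolution; see \cite[Ch.~5--7]{huybrechts}. Part ii) is due to Saint-Donat \cite{saintdonat}; see also \cite{litian}.

\smallskip

For forms $q$ and $c$ of degrees $2$ and $3$ in $x_1,\dots,x_5$, define the schemes
$$X_{q,c}=(x_0q+c=0)\subset\bP^5,\qquad S_{q,c}=(q=c=0)\subset\bP^4 .$$
The $X_{q,c}$ are the cubics that are singular at $p=(1:0:\dots:0)$. For general $(q,c)$, the cubic has a single node and $S_{q,c}$ is a smooth K3 surface.

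\begin{theorem}[{\cite[\S4]{voisin}, \cite[\S4.2]{hassett}}]\label{node}
For general $(q,c)$, the limit in $\calD/\Gamma$ of the periods of a general smoothing of $X_{q,c}$ is the image under $j$ of the period point of $S_{q,c}$.
\end{theorem}

\subsection{Complements of affine open sets}
Let $A$ be a non-empty affine open subset of an irreducible variety. Then every irreducible component of the complement of $A$ has codimension one. If the variety is projective of dimension at least two, the complement is also connected \cite[Ch.~II, Prop.~3.1 and Cor.~6.2]{hartshorne}. The second statement survives the removal of a small set.

\begin{lemma}\label{connected}
Let $W$ be an open subset of an irreducible projective variety $\overline W$ of dimension $n\ge3$, with $\dim(\overline W\setminus W)\le n-3$. If $A\subset W$ is a non-empty affine open subset, then $W\setminus A$ is connected.
\end{lemma}
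\begin{proof}
Let $\Sigma$ be the intersection of $\overline W$ with $n-2$ general hyperplanes. By Bertini's theorem it is an irreducible projective surface. It lies in $W$ and meets $A$. It meets every divisor of $\overline W$, and therefore every irreducible component of $W\setminus A$. Since $\Sigma\cap A$ is affine, $\Sigma\setminus A$ is connected. Thus all components of $W\setminus A$ meet one connected subset of $W\setminus A$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The periods of singular cubic fourfolds}\label{sectsingular}

Here we determine the period map along the discriminant. We first derive the result from three lemmas, which are proved in the subsections that follow.

\begin{theorem}\label{thmsingular}
The period map extends to a $G$-invariant morphism $\calP:\calU\to\calD/\Gamma$ such that
\begin{itemize}
\item[i)] $\calP(\calU\setminus\calU_0)=C$;
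\item[ii)] every fiber of $\calP$ is a countable union of $G$-orbits;
\item[iii)] $\calP$ is an open map.
\end{itemize}
\end{theorem}
\begin{proof}
The extension is Lemma \ref{extension}, and it is $G$-invariant by continuity. Let $V$ be the set of pairs $(q,c)$ with $X_{q,c}\in\calU$, a Zariski open subset of a vector space. Every singular member of $\calU$ is projectively equivalent to some $X_{q,c}$ with $(q,c)\in V$. By Lemma \ref{projection}, $V$ is also the set of pairs for which $S_{q,c}$ is a surface with at worst du Val singularities. So Theorem \ref{k3} gives a period map $\kappa:V\to\calF$. We have
\begin{equation}\label{compatible}
\calP(X_{q,c})=j(\kappa(q,c))\qquad\text{for all }(q,c)\in V,
\end{equation}
because both sides are continuous and they agree on a dense set by Theorem \ref{node}. Theorem \ref{k3} and Lemma \ref{lattice} show that $\kappa(V)=j^{-1}(Y)$. Hence $\calP(\calU\setminus\calU_0)=j(j^{-1}(Y))=C$.

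By Theorem \ref{k3}, the point $\kappa(q,c)$ determines $S_{q,c}$ up to projective equivalence. The surface in turn determines $(q,c)$ up to the substitutions $(q,c)\mapsto(\alpha q,\beta c+\ell q)$, with $\alpha,\beta\in\bC^*$ and $\ell$ linear. Up to a scalar, these change $x_0q+c$ by the coordinate change $x_0\mapsto(\alpha x_0+\ell)/\beta$. Thus $\kappa(q,c)$ determines the orbit of $X_{q,c}$. By \eqref{compatible}, a fiber of $\calP$ contains only countably many orbits of singular cubics. It contains at most one orbit of smooth cubics by Theorem \ref{torelli}. This proves ii).

It follows that all fibers of the dominant morphism $\calP$ have dimension at most $\dim G=35=\dim\calU-\dim\calD/\Gamma$. So $\calP$ is equidimensional. Its target is normal, so it is open by Chevalley's criterion \cite[14.4.4]{ega}.
\end{proof}

\subsection{Extension over the simple singularities}

\begin{lemma}\label{extension}
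The period map $\calU_0\to\calD/\Gamma$ extends to a morphism on $\calU$.
\end{lemma}
\begin{proof}
Let $B$ be a small ball around $X_0\in\calU$, and let $X\in B\cap\calU_0$. Outside Milnor balls around the singular points of $X_0$, the family of cubics over $B$ is differentiably trivial. Hence every monodromy transformation $\gamma$ of $B\cap\calU_0$ satisfies $\gamma x-x\in R$ for all $x\in\sH_4(X,\bZ)$, where $R$ is the image of the homology of the Milnor fibers. The Milnor lattice of a simple fourfold singularity is the positive definite root lattice of the same name \cite{AGV}, so $R$ is positive definite. Now $\gamma$ preserves $R$ and $R^\perp$, and it is the identity on $R^\perp$ because $R\cap R^\perp=0$. Thus the local monodromy group embeds in the finite group $\mathrm{O}(R)$.

Let $B'\to B$ be the connected normal finite branched cover defined by the kernel of the monodromy. Off a hypersurface of $B'$, the period map lifts to the bounded convex domain $\calD$. By Riemann's extension theorem the lift extends to a holomorphic map from $B'$ to the closure of $\calD$. The maximum principle, applied to a supporting hyperplane, shows that no value lies on the boundary. The extension descends to a holomorphic map $B\to\calD/\Gamma$. Finally, a rational map on the smooth variety $\calU$ that extends holomorphically is a morphism.
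\end{proof}

\subsection{Projection from a singular point}

\begin{lemma}\label{projection}
The cubic $X=X_{q,c}$ has at worst simple singularities if and only if $S=S_{q,c}$ is a surface with at worst du Val singularities.
\end{lemma}
\begin{proof}
If $\rank q\le2$, neither condition holds. Indeed, $X$ has corank at least $3$ at $p$. Also $q$ and $dq$ vanish on a plane, so $S$ has embedding dimension at least $3$ along a curve. Assume then that $\rank q\ge3$, and let $\widetilde X$ be the blow-up of $X$ at $p$. We show that each condition is equivalent to $\widetilde X$ having at worst simple singularities.

\smallskip

\noindent{\bf Step 1 ($\widetilde X$ and $S$):} The blow-up of $\bP^5$ at $p$ is a $\bP^1$-bundle over $\bP^4$. Over an affine chart of $\bP^4$, the equation of $\widetilde X$ is
$$aq+bc=0,\qquad (a:b)\in\bP^1 .$$
Thus $\widetilde X\to\bP^4$ is an isomorphism away from $S$. Let $s\in S$. If $dq=dc=0$ at $s$, then $\widetilde X$ is singular along the whole fiber over $s$, and $S$ has embedding dimension $4$ at $s$. So both have a non-simple singularity.

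Otherwise, by the symmetry of the local equation, we may assume $dq\ne0$ at $s$. Choose local coordinates $(u,y_1,y_2,y_3)$ with $q=u$, and write $c=uh+g(y)$. Then $S$ is the hypersurface $g(y)=0$ in $(u=0)$, and $\widetilde X$ is given by $(a+bh)u+bg(y)=0$. It is smooth at the point $b=0$ of the fiber. In the chart $b=1$ we replace the coordinate $a$ by $v=a+h$, and the equation becomes $uv+g(y)=0$. So $\widetilde X$ is smooth along the fiber except possibly at $v=0$, where it is the double suspension of $(S,s)$.

\smallskip

\noindent{\bf Step 2 ($\widetilde X$ and $X$):} We must show that $(X,p)$ is simple if and only if $\widetilde X$ has at worst simple singularities along the exceptional divisor. By the splitting lemma, $(X,p)$ has an equation $z_1^2+z_2^2+z_3^2+f(y_1,y_2)=0$. It is the double suspension of the surface double point $T=(z_1^2+f=0)$. Let $\widetilde T$ be the blow-up of $T$ at the origin. The two exceptional divisors are quadrics that are smooth wherever some $z_i\neq0$, so only the charts of $y_1$ and $y_2$ matter. In the first of these, $\widetilde X$ is given by
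$$z_1^2+z_2^2+z_3^2+y_1^{-2}f(y_1,y_1y_2)=0,$$
and $\widetilde T$ by the same equation without $z_2^2+z_3^2$. The second chart is similar. So the singularities of $\widetilde X$ over $p$ are the double suspensions of those of $\widetilde T$, and it suffices to prove the claim for $T$.

It is classical that the blow-up of a du Val point has at worst du Val singularities. Conversely, suppose that $\widetilde T$ has at worst du Val singularities. Then the hypersurface $T$ has an isolated singularity, so it is normal. Since $T$ has multiplicity two, $\widetilde T\to T$ is crepant by adjunction. Hence $T$ is canonical, that is, du Val.
\end{proof}

\subsection{The arrangement $\calH_\infty$ along a root hyperplane}
The K3 surfaces excluded in Theorem \ref{k3} ii) are exactly those whose periods lie on $\calH_\infty$.

\begin{lemma}\label{lattice}
Let $[\omega]\in\calD_N$ be a period of $(S,H)$. The following are equivalent:
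\begin{itemize}
\item[i)] $[\omega]\in\calH_\infty$;
\item[ii)] there is $w\in N^*$ with $w\cdot\omega=0$ and $w^2=m^2/6$, where $m\in\{1,2\}$;
\item[iii)] there is $E\in\Pic(S)$ with $E^2=0$ and $E\cdot H\in\{1,2\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $v\in\Lambda_0^*$ be orthogonal to $\omega$, with $v^2=2/3$. As $v$ and $r$ lie in a positive definite subspace, the integer $v\cdot r$ satisfies $(v\cdot r)^2\le4/3$. The projection $w=v-\frac12(v\cdot r)r\in N^*$ therefore has square $2/3$ or $1/6$. So i) implies ii).

Conversely, let $w$ be as in ii), and write $w=\frac a6d+x$ with $a\in\bZ$ and $x\in E_8^{\oplus2}\oplus U^{\oplus2}$. Since $x^2$ is even, $a^2\equiv m^2\pmod{12}$, so $a\equiv m\pmod 2$. Put $v=w$ if $m=2$, and $v=w+\frac12r$ if $m=1$. Using $w\cdot r'=a/2$, we see that $v\cdot r$ and $v\cdot r'$ are integers. Hence $v\in\Lambda_0^*$. Also $v^2=2/3$ and $v\cdot\omega=0$, which gives i).

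Since $\sH^2(S,\bZ)$ is unimodular, orthogonal projection along $H$ maps it onto $N^*$. Let $E$ be a class with projection $w$, and put $n=E\cdot H$. Then $E$ is algebraic if and only if $w\cdot\omega=0$. In view of the sign reversal,
$$E^2=n^2/6-w^2 .$$
So iii) implies ii). Given $w$ as in ii), lift it to a class $E$. After changing the sign of $E$ and adding a multiple of $H$, we may assume $0\le n\le3$. As $E^2=(n^2-m^2)/6$ is an even integer, we get $n=m$ and $E^2=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A compactification of the arrangement complement}\label{sectcompact}

To apply Lemma \ref{connected} to $Y$, we contract the divisor $\calC_\infty$. This section makes no use of cubic fourfolds.

\begin{theorem}\label{thmcompact}
The variety $Y$ is a dense open subset of a projective variety $\overline Y$ with $\dim(\overline Y\setminus Y)\le4$.
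\end{theorem}

Fix a non-zero class in $\Lambda_0^*/\Lambda_0$, and let $\calR$ be the set of vectors of square $2/3$ in this class. The set $\calR$ is $\Gamma$-invariant, and each hyperplane of $\calH_\infty$ is $v^\perp$ for exactly one $v\in\calR$. For $\omega\in\calD^\bullet$ put
$$\Theta_m(\omega)=\sum_{v\in\calR}(v\cdot\omega)^{-m}.$$

\begin{lemma}\label{series}
For $m>22$, the series $\Theta_m$ is a modular form of weight $m$ on $\calD\setminus\calH_\infty$, with poles of order at most $m$ along $\calH_\infty$. Let $k>22$, and let $\omega_n\to\omega$ in $\calD^\bullet$, with $[\omega_n]\notin\calH_\infty$ and $[\omega]\in\calH_\infty$. Then at least one of the sequences $\Theta_k(\omega_n)$, $\Theta_{2k}(\omega_n)$, $\Theta_{3k}(\omega_n)$ is unbounded.
\end{lemma}
\begin{proof}
The quadratic form $x\mapsto x^2+4|x\cdot\omega|^2/|\omega\cdot\bar\omega|$ on $\Lambda_0\otimes\bR$ is positive definite. Indeed, it is obtained by reversing the sign of $x^2$ on the plane spanned by $\mathrm{Re}\,\omega$ and $\mathrm{Im}\,\omega$. Fix a Euclidean norm. For $\omega$ in a compact set there is then a constant $K$ with
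$$\|v\|^2\le K(1+|v\cdot\omega|^2)\qquad\text{for all }v\in\calR .$$
On that set, all but finitely many terms of $\Theta_m$ are bounded by $(2K)^{m/2}\|v\|^{-m}$. This is summable because $\Lambda_0^*$ has rank $22$. The first assertion follows.

Let $v_1,\dots,v_e$ be the elements of $\calR$ orthogonal to the limit $\omega$. They lie in a positive definite subspace. For $i\neq l$, the difference $v_i-v_l$ is a non-zero vector of the even lattice $\Lambda_0$. So $(v_i-v_l)^2\ge2$, that is, $v_i\cdot v_l\le-1/3$. Therefore
$$0\le(v_1+\dots+v_e)^2\le\tfrac23e-\tfrac13e(e-1),$$
and $e\le3$, as was observed in \cite{looijengacubic}. Near $\omega$ put $t_i=(v_i\cdot\omega_n)^{-k}$. For $a=1,2,3$, the value $\Theta_{ak}(\omega_n)$ differs from $t_1^a+\dots+t_e^a$ by a bounded quantity. If these three power sums were bounded, Newton's identities would bound the coefficients of $\prod_i(t-t_i)$, and hence its roots. But $t_i\to\infty$.
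\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcompact}]
Choose $k>22$ such that a basis $F_0,\dots,F_M$ of the modular forms of weight $6k$ embeds $(\calD/\Gamma)^*$ in $\bP^M$. Define
$$\varphi=(F_0:\dots:F_M:\Theta_k^6:\Theta_{2k}^3:\Theta_{3k}^2):Y\longrightarrow\bP^{M+3}.$$
This map is algebraic. Indeed, if $F\ne0$ is a modular form vanishing on $\calC_\infty$, then $F^m\Theta_m$ is a modular form on all of $\calD$.

Let $\pi:\bP^{M+3}\setminus\Pi\to\bP^M$ be the projection that forgets the last three coordinates. Its center $\Pi$ is a plane and its fibers have dimension $3$. The map $\varphi$ is a section of $\pi$ over $Y$, so it identifies $Y$ with a closed subvariety of $\pi^{-1}(Y)$. Let $\overline Y$ be the closure of $\varphi(Y)$ in $\bP^{M+3}$; it is the same in the Zariski and classical topologies.

Let $z\in\overline Y\setminus\varphi(Y)$ be a point outside $\Pi$. Then $\pi(z)\in(\calD/\Gamma)^*\setminus Y$. Suppose that $\pi(z)\in\calC_\infty$. Choose $y_n\in Y$ with $\varphi(y_n)\to z$, and lift the convergent sequence $y_n\to\pi(z)$ to a convergent sequence $\omega_n\to\omega$ in $\calD^\bullet$. The values $F_i(\omega_n)$ are bounded. Since $z\notin\Pi$, the last three coordinates are bounded as well, which contradicts Lemma \ref{series}. So $\pi(z)$ lies in the one-dimensional boundary $\partial$ of $(\calD/\Gamma)^*$. Thus $\overline Y\setminus\varphi(Y)$ is contained in $\Pi\cup\pi^{-1}(\partial)$, which has dimension $4$.
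\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of the main results}\label{sectproofs}

Both proofs use the estimate
\begin{equation}\label{codim}
\operatorname{codim}(\bP^{55}\setminus\calU)\ge3 .
\end{equation}
To check it, note that the cubics $X_{q,c}$ have codimension $6$ in $\bP^{55}$. The point $p$ is of type $A_1$ if $\rank q=5$. It is of type $A_2$ if $\rank q=4$ and $c$ does not vanish on the kernel of $q$. The remaining pairs $(q,c)$ have codimension $2$. Letting the singular point vary in $\bP^5$ gives the bound $6+2-5=3$.

\subsection{Proof of Theorem \ref{mainthm1}}
Let $\calP$ be the morphism of Theorem \ref{thmsingular}, and put $A=\calP(\calU_0)$. By Theorem \ref{torelli}, $A\cong\calM_0$ is an affine open subset of $\calD/\Gamma$. By Theorem \ref{thmsingular}, $\calP(\calU)=A\cup C$, and this set is open. The first two steps recover the inclusion $A\subset Y\setminus C$ of Voisin \cite{voisin} and Hassett \cite{hassett}.

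\smallskip

\noindent{\bf Step 1 ($A\subset Y$):} The variety $\calD/\Gamma$ has finite quotient singularities, so $\calC_\infty$ is locally the zero set of one function. If $\calP^{-1}(\calC_\infty)$ were non-empty, its closure would therefore be a hypersurface in $\bP^{55}$. It would meet the discriminant in a set of codimension at most $2$, and so, by \eqref{codim}, in a point of $\calU$. This is impossible, because $\calP(\calU\setminus\calU_0)=C$ is disjoint from $\calC_\infty$.

\smallskip

\noindent{\bf Step 2 ($A\cap C=\emptyset$):} Otherwise the open set $\calP^{-1}(A)\supset\calU_0$ contains a point of the discriminant. As the discriminant is irreducible, the complement of $\calP^{-1}(A)$ in $\bP^{55}$ then has codimension at least $2$. So all regular functions on $\calP^{-1}(A)$ are constant. This is absurd, since $\calP^{-1}(A)$ maps onto the $20$-dimensional affine variety $A$.

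\smallskip

\noindent{\bf Step 3 ($A\cup C=Y$):} By Theorem \ref{thmcompact} and Lemma \ref{connected}, the set $Y\setminus A$ is connected. On the other hand
$$Y\setminus A=C\sqcup\bigl(Y\setminus\calP(\calU)\bigr),$$
where both sets on the right are closed in $Y$, and $C\neq\emptyset$. Hence $\calP(\calU)=Y$ and $A=Y\setminus C$. These are the two equalities of the theorem.

\smallskip

Finally, $\calP$ descends to a surjective morphism $\calM\to Y$. It is birational by Theorem \ref{torelli}. Its fibers are countable, hence finite, by Theorem \ref{thmsingular} ii). Since $Y$ is normal, it is an isomorphism by Zariski's main theorem. \qed

\subsection{Proof of Theorem \ref{mainthm2}}
This is the usual Hartogs argument (compare \cite[Thm.~7.6]{looijengacompact}). Let $\calL$ be the very ample line bundle on $\calD/\Gamma$ of modular forms of weight $6k$, with $k$ as in section \ref{sectcompact}. By \eqref{codim}, $\calP^*\calL\cong\calO_{\calU}(n)$ for some $n$, and $n>0$ because $\calP$ is not constant. The natural $G$-linearizations of the two sides agree, since the units on $\calU$ are constant and $G$ has no non-trivial characters. By \eqref{codim} and Hartogs' theorem, pull-back therefore gives an injective map of graded rings
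$$\bigoplus_{m\ge0}\sH^0(Y^{\mathrm{an}},\calL^{\otimes m})\longrightarrow\bigoplus_{m\ge0}\sH^0(\bP^{55},\calO(mn))^G .$$

An invariant section $s$ on the right descends over $A=\calU_0/G$, so $s=\calP^*\sigma$ for a rational section $\sigma$ of $\calL^{\otimes m}$. Since $\calP:\calU\to Y$ is surjective, a polar divisor of $\sigma$ in $Y$ would produce a pole of $s$. As $Y$ is normal, $\sigma$ is regular, and the map is bijective. Its source and target are Veronese subrings of the rings that define Looijenga's compactification and $\overline{\calM}$. Taking $\Proj$ gives an isomorphism that extends the period map. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
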